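# A direct proof that strongly representable sets are of type (ED)

Claude

*Autonomous unpublished manuscript*

In this paper, we give a short proof of Simons's theorem that type (ED), dense type, type (D), type (WD), type (NI) and strong representability describe the same maximally monotone sets in every real Banach space. The main step is the following: if $(y^{**},y^*)$ is monotonically related to a strongly representable set $A$, and $C$ is a bounded convex set whose weak\* closure contains $y^{**}$, then $A$ is at distance zero from $C\times\{y^*\}$.

## 1. Introduction

Our goal is Theorem 6.4, which combines Theorems 9.5 and 9.7 of Simons [14]. We arrange its six conditions in a single cycle. Five of the implications take a few lines each. Sections 3–5 prepare for the remaining one, that a strongly representable set is maximally monotone of type (ED).

Section 2 contains the notation, the definitions of *Gossez extension* and *MAS function*, and the three textbook results that we assume: the Fenchel duality theorem, Ekeland's variational principle and Goldstine's theorem. No result on monotone sets, or on the topology used to define type (ED), is assumed.

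In Section 3, we estimate the distance from a point to the set on which an MAS function $f$ agrees with the duality product $q$. The estimate, Theorem 3.1, is known. The arguments for such estimates in [14], [17] and [18] first establish an approximation property by duality and then use it to construct a Cauchy sequence. We apply Ekeland's principle once, to $\sqrt{2(f-q)}$, and obtain the best constant directly.

Section 4 contains the main step, Theorem 4.1. The proofs in [8] and [17] for type (D), and in [14] for type (ED), follow a common plan. They show that the biconjugate of a representing function agrees with $q$ on the Gossez extension. They then approximate this biconjugate along a net whose two coordinates must converge in different topologies. We need neither stage. Instead, we add to $f$ a penalty built from the squared distance to a convex set $C$, and apply Fenchel duality. The case in which $C$ is a single point gives the maximality of $A$, so this needs no separate argument.

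In Section 5, we show that the sets $C$ of Section 4 can be fitted inside every neighborhood for the topology $\mathcal T_{CLB}$. The corresponding part of [14] quotes three results from [13], namely Lemma 45.9(a), Lemma 45.15 and Theorem 49.4, and uses $\mathcal T_{CLB}$ on $E^{**}\times E^{***}$. We need the topology only on $E^{**}$, since Theorem 4.1 already provides norm approximation in the other coordinate.

In Section 6, we recall the six classes and their history, and prove Theorem 6.4.

## 2. The quadratic form $q$ and MAS functions

Throughout, $E$ is a nonzero real Banach space, regarded as a subspace of $E^{**}$. We write $\langle x^{**},x^*\rangle$ for the value of $x^{**}\in E^{**}$ at $x^*\in E^*$. "Weak\*" always refers to $w(E^{**},E^*)$.

**Definition 2.1.** Let $B:=E\times E^*$ and $D:=E^{**}\times E^*$, so that $B\subset D$. On $D$, let
$$\|(x^{**},x^*)\|:=\sqrt{\|x^{**}\|^2+\|x^*\|^2},\qquad q(x^{**},x^*):=\langle x^{**},x^*\rangle,$$
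$$\big\lfloor (x^{**},x^*),(y^{**},y^*)\big\rfloor:=\langle x^{**},y^*\rangle+\langle y^{**},x^*\rangle .$$
Then $\lfloor d,d\rfloor=2q(d)$ and, for all $d,e\in D$,
$$q(d+e)=q(d)+\lfloor d,e\rfloor+q(e),\qquad |\lfloor d,e\rfloor|\le\|d\|\|e\|,\qquad |q(d)|\le\tfrac12\|d\|^2. \tag{1}$$
The map $d\mapsto\lfloor\cdot,d\rfloor$ is a linear isometry of $D$ onto $B^*$. We therefore treat the conjugate of a function $f$ on $B$ as a function on $D$:
$$f^*(d):=\sup_{b\in B}\big[\lfloor b,d\rfloor-f(b)\big].$$
(In [14], the two factors of $D$ appear in the opposite order.)

**Definition 2.2.** A nonempty set $A\subset B$ is *monotone* if $q(a-b)\ge0$ for all $a,b\in A$. Its *Gossez extension* is
$$A^{\mathcal G}:=\{d\in D:\ q(a-d)\ge0\text{ for all }a\in A\}.$$
Thus a monotone set $A$ is *maximally monotone* exactly when $A^{\mathcal G}\cap B\subset A$.

**Definition 2.3.** By an *MAS function* we mean a proper, convex, lower semicontinuous function $f\colon B\to\,]{-}\infty,\infty]$ such that $f\ge q$ on $B$ and $f^*\ge q$ on $D$. These conditions come from Marques Alves–Svaiter [6] and the name from [14], except that we include lower semicontinuity in the definition. We write
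$$\mathcal P_q(f):=\{b\in B:\ f(b)=q(b)\}.$$
This set is closed, because $f-q$ is nonnegative and lower semicontinuous. If $a,b\in\mathcal P_q(f)$ then
$$\tfrac14q(a-b)=\tfrac12f(a)+\tfrac12f(b)-q\big(\tfrac12a+\tfrac12b\big)\ge(f-q)\big(\tfrac12a+\tfrac12b\big)\ge0. \tag{2}$$
This observation goes back to Burachik–Svaiter [2] and Penot [9].

We now state the results that we assume. The first is Rockafellar's form of the Fenchel duality theorem [10, Theorem 3(a)].

**Lemma 2.4.** *Let $X$ be a Banach space, $f\colon X\to\,]{-}\infty,\infty]$ be proper and convex, $k\colon X\to\mathbb R$ be convex and continuous, $m\in\mathbb R$, and $f+k\ge m$ on $X$. Then there exists $x^*\in X^*$ such that $f^*(x^*)+k^*(-x^*)\le-m$. Equivalently, there is a continuous affine function lying between $m-k$ and $f$.*

Taking $f$ to be the indicator function of a nonempty convex set $C$, we see that
$$\text{if }k\ge m\text{ on }C,\text{ then }k\text{ has a continuous affine minorant }\ell\text{ with }\ell\ge m\text{ on }C. \tag{3}$$

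The second is Ekeland's variational principle [3], in the form given in [21, Theorem 1.4.1].

**Lemma 2.5.** *Let $X$ be a Banach space, $g\colon X\to[0,\infty]$ be lower semicontinuous, $g(c)<\infty$ and $\lambda>0$. Then there exists $a\in X$ such that $g(a)+\lambda\|a-c\|\le g(c)$ and, for all $b\in X$, $g(a+b)\ge g(a)-\lambda\|b\|$.*

**Definition 2.6.** We say that a set $C\subset E$ *reaches* $y^{**}\in E^{**}$ if $y^{**}$ lies in the weak\* closure of $C$. The third result that we assume, Goldstine's theorem, says that the ball $\{x\in E:\|x\|\le\|y^{**}\|\}$ reaches $y^{**}$.

## 3. The distance to $\mathcal P_q(f)$

The next result is the only place where completeness is essential. It will be used in Theorem 4.1. The idea is that the condition $f^*\ge q$ forces $\sqrt{2(f-q)}$ to have slope at least 1 wherever it is finite and positive.

**Theorem 3.1.** *Let $f$ be an MAS function. Then $\mathcal P_q(f)\ne\emptyset$ and, for all $c\in B$,*
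$$\operatorname{dist}\big(c,\mathcal P_q(f)\big)\le\sqrt{2(f-q)(c)}.$$

**Proof.** Let $f(c)<\infty$ and $0<\lambda<1$. Apply Lemma 2.5 to $g:=\sqrt{2(f-q)}$ to obtain $a\in B$, and put $s:=g(a)<\infty$. Since $\|a-c\|\le g(c)/\lambda$ and $\lambda$ can be taken arbitrarily close to 1, it suffices to show that $s=0$.

Let $b\in B$. Since $\frac12t^2\ge\frac12s^2+s(t-s)$ for all real $t$, and $g(a+b)-s\ge-\lambda\|b\|$,
$$(f-q)(a+b)\ge(f-q)(a)-\lambda s\|b\|.$$
Thus, from (1),
$$f(a+b)-f(a)-\lfloor b,a\rfloor\ \ge\ -\lambda s\|b\|-\tfrac12\|b\|^2 .$$
As functions of $b$, the left side is convex, the right side is concave and continuous, and both vanish at $0$. So Lemma 2.4 gives $u\in D$ such that $\lfloor\cdot,u\rfloor$ lies between them.

The lower bound on $\lfloor\cdot,u\rfloor$, applied to $tb$ with $t\downarrow0$, gives $\|u\|\le\lambda s$. The upper bound says that $f(a+b)\ge f(a)+\lfloor b,a+u\rfloor$ for all $b\in B$, and so
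$$q(a+u)\le f^*(a+u)\le\lfloor a,a+u\rfloor-f(a).$$
Expanding both ends and using (1),
$$\tfrac12s^2=(f-q)(a)\le-q(u)\le\tfrac12\|u\|^2\le\tfrac12\lambda^2s^2 .$$
Since $\lambda<1$, $s=0$. $\square$

**Remark 3.2.** Estimates of this kind were found by Marques Alves–Svaiter [6, Theorem 3.4] and Voisei–Zălinescu [18, Theorem 4]. The constant $\sqrt2$ and its sharpness appear in [14, Remark 5.12]. See Yang [19] for a recent weighted version. The proof above uses $f^*\ge q$ only at a subgradient of $f$, a form of the hypothesis already considered by Zagrodny [20]. Applying Ekeland's principle after a change of function is a standard device in the theory of error bounds; see Azé–Corvellec [1].

## 4. Convex sets and the Gossez extension

We now come to the main step, which will be used twice in Theorem 6.4. Note that $A$ is not assumed to be maximally monotone.

**Theorem 4.1.** *Let $f$ be an MAS function, $A:=\mathcal P_q(f)$ and $y=(y^{**},y^*)\in A^{\mathcal G}$. Let $C$ be a bounded convex subset of $E$ that reaches $y^{**}$. Then*
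$$\operatorname{dist}\big(A,\ C\times\{y^*\}\big)=0.$$

**Proof.** For $b=(x,x^*)\in B$, put
$$\rho(b):=\operatorname{dist}(b,C\times\{y^*\}),\qquad k(x):=\tfrac12\operatorname{dist}(x,C)^2-\langle x,y^*\rangle,\qquad K(b):=k(x)+k^*(-x^*).$$
We have
$$k^*(-x^*)=\sup_{w\in C}\ \sup_{v\in E}\big[\langle w+v,y^*-x^*\rangle-\tfrac12\|v\|^2\big]=\sup_{w\in C}\langle w,y^*-x^*\rangle+\tfrac12\|x^*-y^*\|^2 .$$
Since $C$ is bounded and convex, $K$ is real-valued, convex and continuous. The Fenchel–Young inequality gives $K+q\ge0$ on $B$. Since $C$ reaches $y^{**}$,
$$(K+q)(b)=\tfrac12\rho(b)^2+\sup_{w\in C}\langle x-w,x^*-y^*\rangle\ \ge\ \tfrac12\rho(b)^2+q(b-y). \tag{4}$$

Let $d=(z^{**},z^*)\in D$. Taking $x^*=z^*$ in the supremum below,
$$K^*(-d)=k^*(-z^*)+\sup_{x^*\in E^*}\big[-\langle z^{**},x^*\rangle-k^*(-x^*)\big]\ge-q(d).$$
Hence $f^*(d)+K^*(-d)\ge0$ for all $d\in D$, and Lemma 2.4 implies that $\inf_B(f+K)\le0$.

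Now $f+K$ is the sum of the nonnegative functions $f-q$ and $K+q$. So, for each $n\ge1$, there exists $c_n\in B$ such that
$$(f-q)(c_n)<1/n^2\quad\text{and}\quad(K+q)(c_n)<1/n^2. \tag{5}$$
Theorem 3.1 provides $a_n\in A$ with $\|a_n-c_n\|\le2/n$. Let $M:=\sup_{w\in C}\|w-y^{**}\|<\infty$, so that $\|c_n-y\|\le\rho(c_n)+M$. Since $y\in A^{\mathcal G}$, (1) gives
$$0\le q(a_n-y)\le q(c_n-y)+\frac2n\big(\rho(c_n)+M\big)+\frac2{n^2}.$$
Combining this with (4) and (5),
$$\tfrac12\rho(c_n)^2\le\frac2n\big(\rho(c_n)+M\big)+\frac3{n^2}.$$
Therefore $\rho(c_n)\to0$, and so $\rho(a_n)\le\rho(c_n)+2/n\to0$. $\square$

**Remark 4.2.** When $C$ is a single point, the inequality $\inf_B(f+K)\le0$ is the familiar duality step of [6], [14] and [18]. The middle expression in (4) occurs in one of Simons's "fuzzy" criteria for quasidensity [15], which is deduced there from a theorem on parallel sums. In that criterion $C$ is weakly compact, and so reaches no point outside $E$. Allowing every bounded convex set is what gives us access to the bidual.

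## 5. Convex sets and the topology $\mathcal T_{CLB}$

**Definition 5.1.** Following [13, Definition 38.1], let $\mathcal{CLB}(E)$ be the set of convex functions $h\colon E\to\mathbb R$ that are Lipschitz on bounded sets. Every continuous affine function $\ell$ on $E$ has a unique weak\* continuous extension to $E^{**}$, which we also call $\ell$. The biconjugate of $h$ is then
$$h^{**}(y^{**})=\sup\{\ell(y^{**}):\ \ell\text{ is a continuous affine minorant of }h\}.$$
From (3), with $C$ a single point, such minorants exist and $h^{**}=h$ on $E$. Each of them satisfies $\ell(y^{**})\le\sup\{h(x):\|x\|\le\|y^{**}\|\}$, so $h^{**}$ is real-valued. The topology $\mathcal T_{CLB}$ is the coarsest topology on $E^{**}$ for which all these functions $h^{**}$ are continuous.

The next lemma allows us to treat these functions one at a time. It serves the purpose for which the formula for the biconjugate of a maximum is used in [17].

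**Lemma 5.2.** *Let $C\subset E$ be a convex set that reaches $y^{**}$. Let $h\in\mathcal{CLB}(E)$, $t:=h^{**}(y^{**})$ and $\varepsilon>0$. Then:*

(a) $\inf_Ch\le t$.

(b) *$C$ has a convex subset that reaches $y^{**}$ and on which $|h-t|<\varepsilon$.*

**Proof.** (a) If $m\in\mathbb R$ and $h\ge m$ on $C$, then (3) gives a continuous affine minorant $\ell$ of $h$ with $\ell\ge m$ on $C$. Since $C$ reaches $y^{**}$, $t\ge\ell(y^{**})\ge m$.

(b) Choose a continuous affine minorant $\ell$ of $h$ with $\ell(y^{**})>t-\varepsilon$, and put
$$C':=\{x\in C:\ \ell(x)>t-\varepsilon\text{ and }h(x)<t+\varepsilon\}.$$
Then $C'$ is convex and $|h-t|<\varepsilon$ on $C'$. Let $W$ be a convex weak\* neighborhood of $y^{**}$. The convex set $\{x\in C\cap W:\ell(x)>t-\varepsilon\}$ reaches $y^{**}$ and so, by (a), contains a point at which $h<t+\varepsilon$. Thus $C'$ meets $W$, and consequently $C'$ reaches $y^{**}$. $\square$

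**Corollary 5.3.** *Let $V$ be a $\mathcal T_{CLB}$-neighborhood of $y^{**}\in E^{**}$. Then there exist $\delta>0$ and a bounded convex set $C\subset E$ that reaches $y^{**}$ such that*
$$x\in E\text{ and }\operatorname{dist}(x,C)<\delta\quad\Longrightarrow\quad x\in V.$$

**Proof.** There exist $h_1,\dots,h_n\in\mathcal{CLB}(E)$ and $\varepsilon>0$ such that $V$ contains every $x\in E$ that satisfies $|h_i(x)-h_i^{**}(y^{**})|<2\varepsilon$ for all $i$. Start with the ball of Definition 2.6, and apply Lemma 5.2(b) to $h_1,\dots,h_n$ in turn. This produces a bounded convex set $C$ that reaches $y^{**}$ and on which $|h_i-h_i^{**}(y^{**})|<\varepsilon$ for all $i$. Since the functions $h_i$ are Lipschitz on bounded sets, any sufficiently small $\delta$ will do. $\square$

## 6. The six classes of monotone sets

The oldest of the classes, dense type and type (D), originate in Gossez's paper [5]. Types (WD) and (NI) were defined by Simons in [11], and type (ED), under another name, in [12].

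**Definition 6.1.** Let $A\subset B$ be maximally monotone. Let $\mathcal T_1$ be the coarsest topology on $E^{**}$ that contains the weak\* topology and makes the norm continuous. Suppose that, for every $(y^{**},y^*)\in A^{\mathcal G}$, there is a net $\{(a_\gamma,a_\gamma^*)\}$ in $A$ with $\|a_\gamma^*-y^*\|\to0$. We say that $A$ is

- of *type (ED)* if the net can always be chosen so that $a_\gamma\to y^{**}$ in $\mathcal T_{CLB}$;
- of *dense type* if it can always be chosen bounded, with $a_\gamma\to y^{**}$ in $\mathcal T_1$;
- of *type (D)* if it can always be chosen bounded, with $a_\gamma\to y^{**}$ weak\*;
- of *type (WD)* if it can always be chosen bounded.

**Definition 6.2.** A maximally monotone set $A\subset B$ is of *type (NI)* if $\inf_{a\in A}q(a-d)\le0$ for all $d\in D$.

The last class was studied by Marques Alves–Svaiter [6] and Voisei–Zălinescu [18].

**Definition 6.3.** A set $A\subset B$ is *strongly representable* if $A=\mathcal P_q(f)$ for some MAS function $f$.

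In Theorem 6.4, the equivalence of (a) and (f) was established by Marques Alves and Svaiter in [6] and [7], and they proved (f)$\Rightarrow$(d) in [8]. Simons completed the theorem in [14] by proving (f)$\Rightarrow$(b). Later treatments of type (NI), based on quasidensity, can be found in [16] and [17]. Below, only the argument for (a)$\Rightarrow$(b) differs from the usual ones. In particular, (e)$\Rightarrow$(f) is from [11], and the function in (f)$\Rightarrow$(a) is Fitzpatrick's [4].

**Theorem 6.4.** *Let $E$ be a nonzero real Banach space and $A\subset E\times E^*$. Then the following conditions are equivalent.*

(a) *$A$ is strongly representable.*

(b) *$A$ is maximally monotone of type (ED).*

(c) *$A$ is maximally monotone of dense type.*

(d) *$A$ is maximally monotone of type (D).*

(e) *$A$ is maximally monotone of type (WD).*

(f) *$A$ is maximally monotone of type (NI).*

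**Proof.** (a)$\Rightarrow$(b). By Definition 2.3, (2) and Theorem 3.1, $A$ is closed, monotone and nonempty. If $(x,x^*)\in A^{\mathcal G}\cap B$, then Theorem 4.1 with $C:=\{x\}$ shows that $(x,x^*)\in A$. So $A$ is maximally monotone.

Now let $(y^{**},y^*)\in A^{\mathcal G}$, let $V$ be a $\mathcal T_{CLB}$-neighborhood of $y^{**}$, and let $\eta>0$. Take $C$ and $\delta$ from Corollary 5.3. Theorem 4.1 gives $(a,a^*)\in A$ with $\operatorname{dist}(a,C)<\delta$ and $\|a^*-y^*\|<\eta$, and then $a\in V$. Indexing these points by the pairs $(V,\eta)$, we obtain the required net.

(b)$\Rightarrow$(c). The norm of $E$ and the elements of $E^*$ belong to $\mathcal{CLB}(E)$. Their biconjugates are the norm of $E^{**}$ and the functions $\langle\cdot,x^*\rangle$. So the net given by (b) satisfies $a_\gamma\to y^{**}$ in $\mathcal T_1$, and it has a bounded tail.

(c)$\Rightarrow$(d)$\Rightarrow$(e). These follow at once from Definition 6.1.

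(e)$\Rightarrow$(f). Let $d=(y^{**},y^*)\in D$. If $d\notin A^{\mathcal G}$ then $\inf_{a\in A}q(a-d)<0$. If $d\in A^{\mathcal G}$ then the bounded net given by (e) satisfies $\langle a_\gamma-y^{**},a_\gamma^*-y^*\rangle\to0$, and so $\inf_{a\in A}q(a-d)\le0$.

(f)$\Rightarrow$(a). For $b\in B$, let
$$f(b):=\sup_{a\in A}\big[\lfloor b,a\rfloor-q(a)\big]=q(b)-\inf_{a\in A}q(a-b).$$
The first expression shows that $f$ is convex and lower semicontinuous. The second shows that $f=q$ on $A$, by monotonicity, and that $f>q$ on $B\setminus A$, by maximality. Finally, since $A$ is of type (NI), for all $d\in D$,
$$f^*(d)\ge\sup_{a\in A}\big[\lfloor a,d\rfloor-q(a)\big]=q(d)-\inf_{a\in A}q(a-d)\ge q(d).$$
Thus $f$ is an MAS function and $A=\mathcal P_q(f)$. $\square$

**Remark 6.5.** Some step using completeness, such as Theorem 3.1, is unavoidable. Let $E$ be a dense proper subspace of a Hilbert space $H$, so that $E^*=E^{**}=H$. Fix $z\in H\setminus E$, and let $A$ be the graph of the map $x\mapsto(x-z)/\|x-z\|$ on $E$. This map is monotone, continuous and defined on all of $E$, so $A$ is maximally monotone. Its range is bounded and $E$ is dense in $H$, so $A$ is of type (NI). However, $(z,0)\in A^{\mathcal G}$ while $\|a^*\|=1$ for all $(a,a^*)\in A$, so $A$ is not of type (WD).
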